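\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ua}{\underline{a}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The cycle length of a tropical cubic via critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

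\begin{abstract}
  Katz, Markwig and Markwig showed that if a plane tropical cubic has a
  cycle, then the length of the cycle is minus the generic valuation of
  the $j$-invariant. We give a short elementary proof. Near the triangle
  $xyz=0$ the discriminant is a unit times a product of three critical
  values. Their generic valuations are three values of the support
  function of the cycle, and these add up to its length.
\end{abstract}

\maketitle

\section{Introduction}

Tropicalization turns a plane curve over a valued field into a graph with
straight edges, and one would like to know which invariants of the curve
can be measured on this graph. For a smooth cubic the invariant to ask
about is the $j$-invariant, and the obvious thing to measure is the
lattice length of the cycle. Mikhalkin \cite{Mik06} proposed that the two
correspond to each other.

Katz, Markwig and Markwig \cite{KMM08} proved this for cubics over the
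Puiseux series. If there is a cycle, its length is minus the generic
valuation of $j$, and if the dual subdivision is a triangulation, the
generic valuation is the actual one. They give two proofs, both of which
treat the numerator of $j$ by computer. For the denominator, the first
uses the Newton polytope of the discriminant \cite{GKZ} and a list of
cases, and the second uses a computer check on the rays of the secondary
fan. The method was extended to other toric surfaces in \cite{KMM09}.

There are also proofs that replace the computations by the theory of
degenerating curves. Speyer \cite[Section~9]{Spe07} treats unimodular
triangulations by Tate uniformization. Helm and Katz
\cite[Proposition~7.7]{HK12} construct a model from the tropicalization
and apply the conductor--discriminant formula. Baker, Payne and Rabinoff
\cite[Section~6]{BPR16} show that the Berkovich skeleton maps
isometrically onto the cycle, and use that the skeleton has length
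$-\val(j)$. These results reach far beyond plane cubics, but each rests
on an earlier theorem that reads $\val(j)$ off a degeneration.

Our purpose is to prove the full theorem of \cite{KMM08} (see
Theorem~\ref{thm-main}) directly, with no list of subdivisions, no
computer and no reduction theory. Write $j=A/\Delta$. We use only that
$A$ and $\Delta$ are invariants, that $\Delta$ detects singular cubics,
and the values of both on the Hesse family.

The idea is this. If there is a cycle, then after rescaling the cubic is
a small perturbation of $xyz$, and $A$ is a unit. The perturbed equation
has a critical point near each of the three nodes of $xyz=0$, and
$\Delta$ is a unit times the product of the three critical values. Each
critical value is homogeneous for the action of the torus. This lets us
identify its generic valuation with the maximum of a linear function on
the cycle, and the three maxima add up to the cycle length.

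That a discriminant has one local branch for each node is classical.
Poonen and Stoll \cite[proof of Theorem~7.1]{PS25} use such a formal
factorization to bound its valuation from below. Cueto and Markwig
\cite[Section~4]{CM16} factor the initial forms of discriminants according
to the cells of the subdivision. Our formula for the cycle length is an
instance of the symmetry of Minkowski's mixed area. What we believe to be
new is the link between the branches and the cycle in
Lemma~\ref{lem-factor}, and the proof that results from it.

Section~\ref{sec-jinv} lists the facts about $A$ and $\Delta$ that we
quote and defines generic valuations. Section~\ref{sec-cycle} writes the
cycle length as a sum of three maxima. In Section~\ref{sec-main} we
deduce the theorem from two statements proved afterwards: the
factorization of $\Delta$ in Section~\ref{sec-disc}, and the computation
of the valuations of the factors in Section~\ref{sec-factors}.

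\section{The $j$-invariant and generic valuations}\label{sec-jinv}

Let $\K$ be the field of complex Puiseux series in $t$, and let $\val$ be
the order in $t$. Let $Q_3$ be the triangle with the \emph{corners}
$(0,0)$, $(3,0)$, $(0,3)$. Put $\ca_3=Q_3\cap\Z^2$ and
$\cb=\ca_3\setminus\{(1,1)\}$, and for $\omega\in\ca_3$ put
\[
  w_\omega=\omega-(1,1).
\]
We write a projective plane cubic by its affine equation
\[
  f=\sum_{(i,j)\in\ca_3}a_{ij}x^iy^j,
\]
and a monomial in the coefficients as
$\ua^n=\prod_\omega a_\omega^{n_\omega}$. The $j$-invariant of a smooth
cubic is $j(f)=A/\Delta$, where $A=c_4^3$ and the discriminant $\Delta$
are homogeneous polynomials of degree $12$ in $\Q[\ua]$. We quote three
classical facts.
\begin{enumerate}
\item[(I1)] $A$ and $\Delta$ are invariant under the action of $\SL_3$ on
  ternary cubic forms. For diagonal matrices this says that each of their
  monomials $\ua^n$ satisfies $\sum_\omega n_\omega w_\omega=0$.
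\item[(I2)] A cubic $f$ over a field of characteristic zero is singular
  if and only if $\Delta(f)=0$.
\item[(I3)] For $f=xy+a_{00}+a_{30}x^3+a_{03}y^3$ and
  $s=a_{00}a_{30}a_{03}$ one has
  \[
    A=(1-216s)^3,\qquad \Delta=-s(1+27s)^3.
  \]
\end{enumerate}
For (I1) and (I2) see \cite[Theorem~4.4]{Fis08}. After rescaling the
variables, (I3) is the usual formula for the Hesse pencil, see
\cite[Section~2]{AD09}. Other normalizations multiply $A$ and $\Delta$ by
non-zero rational numbers, which affects no valuation.

\begin{definition}\label{def-val}
  Let $u\in\R^{\ca_3}$. The \emph{weight} of $\ua^n$ is $u\cdot n$. For
  $0\neq H\in\Q[\ua]$, the \emph{generic valuation} $\val_u(H)$ is the
  least weight of a term of $H$, and the \emph{initial form} $\ini_u(H)$
  is the sum of the terms of that weight. We set
  $\val_u(j)=\val_u(A)-\val_u(\Delta)$.
\end{definition}

\begin{remark}\label{rem-actual}
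  Let $f$ be a cubic over $\K$ with $\val(a_\omega)=u_\omega$ for all
  $\omega$. Evaluated at $f$, each term of $H$ has its weight as its
  valuation. So $\val(H(f))\geq\val_u(H)$, with equality if $\ini_u(H)$
  is a single term.
\end{remark}

We will work in the power series ring
\[
  R=\Q[[\,a_\omega\mid\omega\in\cb\,]],
\]
a factorial local ring whose maximal ideal we call $\mm$. We regard $A$
and $\Delta$ as elements of $R$ by setting $a_{11}=1$. Since they are
homogeneous, this merges no terms, and if $u_{11}=0$ it changes no
weights.

Call $u$ \emph{normalized} if $u_{11}=0$ and $u_\omega>0$ for all
$\omega\in\cb$. Then only finitely many monomials of $R$ have weight below
any given bound. So Definition~\ref{def-val} applies to the non-zero
elements of $R$, their initial forms are polynomials, and
\begin{equation}\label{eq-mult}
  \val_u(GH)=\val_u(G)+\val_u(H),\qquad \ini_u(GH)=\ini_u(G)\ini_u(H).
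\end{equation}
A unit of $R$ has generic valuation $0$, and its initial form is its
constant term.

\section{The cycle of a plane tropical cubic and its length}
\label{sec-cycle}

The \emph{plane tropical cubic} $\cc$ defined by $u\in\R^{\ca_3}$ is the
set of $v\in\R^2$ at which
$\min_{\omega\in\ca_3}\{u_\omega+\omega\cdot v\}$ is attained at least
twice. For any $v\in\R^2$, the convex hull of the minimizing $\omega$ is
the \emph{cell dual to} $v$. These cells form the \emph{dual subdivision}
of $Q_3$. The region in which $(1,1)$ attains the minimum is
\[
  P=\{v\in\R^2\mid u_\omega-u_{11}+w_\omega\cdot v\geq0
  \text{ for all }\omega\in\cb\}.
\]
It is bounded because $(1,1)$ is interior to $Q_3$. We say that
$\omega\in\cb$ is \emph{active} at $v\in P$ if its inequality is an
equality at $v$.

\begin{definition}
  The curve $\cc$ \emph{has a cycle} if $(1,1)$ is a vertex of the dual
  subdivision, or equivalently if $P$ has interior points. The
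  \emph{cycle} is then the boundary of $P$. An edge $E$ of $P$ is dual to
  the segment from $(1,1)$ to some $\omega\in\cb$, and $w_\omega$ is its
  primitive inner normal. Its \emph{lattice length} is
  $\|E\|/\|w_\omega\|$. The \emph{cycle length} $\cl(u)$ is the sum of
  the lattice lengths of the edges of $P$.
\end{definition}

Suppose that there is a cycle. For each corner $\nu$ of $Q_3$ put
\[
  h_\nu=\max_{v\in P}\,(-w_\nu\cdot v).
\]
Thus $h_{00}$, $h_{30}$ and $h_{03}$ are the maxima on $P$ of $v_1+v_2$,
$v_2-2v_1$ and $v_1-2v_2$.

\begin{lemma}\label{lem-length}
  $\cl(u)=h_{00}+h_{30}+h_{03}$.
\end{lemma}

\begin{proof}
  Let $p,q,r$ be vertices of $P$ at which the three maxima are attained.
  Run counterclockwise around $P$ at unit lattice speed. On the edge with
  inner normal $w_{ij}$ the velocity is $(j-1,1-i)$. The inner normal
  also turns counterclockwise. So $p,q,r$ cut the cycle into three arcs,
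  possibly points, on each of which $(i,j)$ stays in one side of $Q_3$.

  From $p$ to $q$ we have $j=0$, so $v_1$ decreases at speed $1$. From $q$
  to $r$ we have $i+j=3$, so $v_1-v_2$ increases at speed $1$. From $r$ to
  $p$ we have $i=0$, so $v_2$ increases at speed $1$. Therefore
  \begin{align*}
    \cl(u)&=(p_1-q_1)+\big((r_1-r_2)-(q_1-q_2)\big)+(p_2-r_2)\\
    &=(p_1+p_2)+(q_2-2q_1)+(r_1-2r_2).\qedhere
  \end{align*}
\end{proof}

\section{The main theorem}\label{sec-main}

\begin{theorem}[Katz, Markwig, Markwig]\label{thm-main}
  Suppose that the plane tropical cubic defined by $u\in\R^{\ca_3}$ has a
  cycle. Then
  \[
    -\val_u(j)=\cl(u).
  \]
  If in addition the dual subdivision is a triangulation, then every
  cubic $f$ over $\K$ with $\val(a_\omega)=u_\omega$ for all $\omega$ is
  smooth and satisfies $\val(j(f))=\val_u(j)$.
\end{theorem}

By a triangulation we mean any subdivision whose two-dimensional cells are
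triangles. This includes the subdivisions that belong to top-dimensional
cones of the secondary fan.

\begin{proof}
  By Remark~\ref{rem-actual} and (I2), the second claim will follow if we
  show that $\ini_u(A)$ and $\ini_u(\Delta)$ are single terms for a
  triangulation.

  Choose an interior point $v$ of $P$ and replace each $u_\omega$ by
  $u_\omega-u_{11}+w_\omega\cdot v$. This translates $\cc$ and preserves
  the subdivision. By (I1) it subtracts $12u_{11}$ from the weight of
  every term of $A$ and of $\Delta$, so it preserves $\val_u(j)$ and both
  initial forms. Hence we may assume that $u$ is normalized.

  By (I3) the constant term of $A\in R$ is $1$. So $\val_u(A)=0$ and
  $\ini_u(A)=1$. By Proposition~\ref{prop-disc}, $\Delta$ is a unit times
  a product $\gamma_{00}\gamma_{30}\gamma_{03}$ in $R$, and by
  Lemma~\ref{lem-factor} we have $\val_u(\gamma_\nu)=h_\nu$. Now
  \eqref{eq-mult} and Lemma~\ref{lem-length} give
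  \[
    -\val_u(j)=\val_u(\Delta)=h_{00}+h_{30}+h_{03}=\cl(u).
  \]
  For a triangulation each $\ini_u(\gamma_\nu)$ is a single term, again by
  Lemma~\ref{lem-factor}. By \eqref{eq-mult} so is $\ini_u(\Delta)$.
\end{proof}

\begin{remark}
  Cubics with vanishing coefficients are covered by allowing
  $u_\omega=\infty$ for some $\omega\in\cb$, provided that $(1,1)$ remains
  interior to the Newton polygon. Such an $\omega$ is never active, the
  monomials containing $a_\omega$ have infinite weight, and
  \eqref{eq-mult} holds for series of finite generic valuation. The
  proofs need no other change.
\end{remark}

\begin{corollary}
  Let $f$ be a smooth cubic over $\K$ and $u_\omega=\val(a_\omega)$. If
  the tropical cubic defined by $u$ has a cycle, then
  $\val(j(f))\leq-\cl(u)<0$.
\end{corollary}

\begin{proof}
  We saw that $\ini_u(A)$ is a single term whenever there is a cycle. So
  $\val(A(f))=\val_u(A)$, while $\val(\Delta(f))\geq\val_u(\Delta)$.
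\end{proof}

\section{Factorization of the discriminant}\label{sec-disc}

Consider the cubic
\[
  f=xy+g,\qquad g=\sum_{(i,j)\in\cb}a_{ij}x^iy^j\in R[x,y].
\]
Its critical points, the solutions of $f_x=f_y=0$, are the fixed points of
the map
\[
  \Phi:R^2\to R^2,\qquad (x,y)\mapsto\big(-g_y(x,y),-g_x(x,y)\big).
\]
The coefficients of $g$ lie in $\mm$. So $\Phi$ takes values in
$\mm\times\mm$, and points that agree modulo $\mm^k$ have images that
agree modulo $\mm^{k+1}$. Hence the iterates $\Phi^k(0,0)$ converge to a
critical point $(\xi,\eta)\in\mm\times\mm$. We denote its critical value
by
\[
  \gamma_{00}=f(\xi,\eta)\in R.
\]

\begin{lemma}\label{lem-crit}
  The series $\gamma_{00}$ has the following properties.
  \begin{enumerate}
  \item[(a)] $\gamma_{00}\equiv a_{00}\pmod{\mm^2}$.
  \item[(b)] Each of its monomials $\ua^n$ satisfies
    $\sum_\omega n_\omega w_\omega=w_{00}$.
  \item[(c)] It contains the terms $a_{0k}(-a_{10})^k$ and
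    $a_{k0}(-a_{01})^k$ for $k=1,2,3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) holds because $\xi,\eta\in\mm$.

  For (b), give $a_\omega$ the degree $w_\omega\in\Z^2$, and give $x$ and
  $y$ the degrees $(-1,0)$ and $(0,-1)$. Then $f$ is homogeneous of degree
  $w_{00}=(-1,-1)$, so $g_y$ and $g_x$ are homogeneous of the degrees of
  $x$ and $y$. By induction the same is true of the two coordinates of
  $\Phi^k(0,0)$, and hence of $\xi$ and $\eta$. Thus $f(\xi,\eta)$ is
  homogeneous of degree $w_{00}$.

  For (c), set $a_{20}=a_{30}=a_{21}=a_{12}=0$. Then
  \[
    f=x(y+a_{10})+\sum_{k=0}^3a_{0k}y^k.
  \]
  The equation $f_x=0$ gives $\eta=-a_{10}$, so $\gamma_{00}$ specializes
  to $\sum_k a_{0k}(-a_{10})^k$. Exchanging $x$ and $y$ gives the other
  terms.
\end{proof}

The cyclic permutation of the three projective coordinates acts on $\ca_3$
by the affine map $\sigma(i,j)=(3-i-j,i)$, which fixes $(1,1)$ and rotates
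the corners. It acts on $R$ by $a_\omega\mapsto a_{\sigma(\omega)}$, and it
fixes $\Delta$ by (I1). Put $\gamma_{30}=\sigma(\gamma_{00})$ and
$\gamma_{03}=\sigma^2(\gamma_{00})$. These are the critical values in the
other two affine charts.

\begin{proposition}\label{prop-disc}
  $\Delta=\varepsilon\,\gamma_{00}\gamma_{30}\gamma_{03}$ for a unit
  $\varepsilon\in R$ with constant term $-1$.
\end{proposition}

\begin{proof}
  The cubic $f-\gamma_{00}$ over the quotient field of $R$ is singular at
  $(\xi,\eta)$. So by (I2)
  \[
    \Delta(f)\equiv\Delta(f-\gamma_{00})=0\pmod{\gamma_{00}}.
  \]
  Applying $\sigma$, we see that each $\gamma_\nu$ divides $\Delta$. By
  Lemma~\ref{lem-crit}(a) we have $\gamma_\nu\equiv a_\nu\pmod{\mm^2}$, so
  the three $\gamma_\nu$ are irreducible and pairwise non-associate. Since
  $R$ is factorial,
  $\Delta=\varepsilon\,\gamma_{00}\gamma_{30}\gamma_{03}$ for some
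  $\varepsilon\in R$. Then
  $\Delta\equiv\varepsilon(0)\,a_{00}a_{30}a_{03}\pmod{\mm^4}$, and (I3)
  gives $\varepsilon(0)=-1$.
\end{proof}

\section{Valuation of the factors}\label{sec-factors}

\begin{lemma}\label{lem-factor}
  Let $u$ be normalized and let $\nu$ be a corner of $Q_3$. Then
  $\val_u(\gamma_\nu)=h_\nu$. If the dual subdivision is a triangulation,
  then $\ini_u(\gamma_\nu)$ is a single term.
\end{lemma}

\begin{proof}
  The map $\sigma$ acts linearly on the vectors $w_\omega$. So replacing
  $u$ by $u\circ\sigma$ permutes the $h_\nu$ in the same way as the
  $\val_u(\gamma_\nu)$, and we may assume $\nu=(0,0)$.

  Let $F$ be the face of $P$ on which $-w_{00}\cdot v$ attains its maximum
  $h_{00}$, and let $p$ be a point in the relative interior of $F$. By
  Lemma~\ref{lem-crit}(b), every monomial $\ua^n$ of $\gamma_{00}$
  satisfies
  \[
    u\cdot n-h_{00}
    =\sum_{\omega\in\cb}n_\omega\,(u_\omega+w_\omega\cdot p)\geq0,
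  \]
  with equality if and only if all its variables belong to points that are
  active at $p$. We must show that $\gamma_{00}$ has such a monomial, and
  only one in the case of a triangulation.

  If $F$ is an edge, its inner normal is $w_{00}$, and $(0,0)$ is the only
  active point. Then $\ini_u(\gamma_{00})=a_{00}$ by
  Lemma~\ref{lem-crit}(a) and (b).

  Otherwise $p$ is a vertex, and $w_{00}=(-1,-1)$ lies in the interior of
  the cone spanned by the inner normals $w_\omega$ and $w_{\omega'}$ of
  the two edges at $p$. One of these, say $w_\omega$, must have negative
  coordinate sum. As it differs from $w_{00}$, the point $\omega$ is
  $(1,0)$ or $(0,1)$. The two cases are symmetric, so let $\omega=(1,0)$,
  that is, $w_\omega=(0,-1)$. Then $w_{\omega'}$ must have negative first
  coordinate, so $\omega'=(0,k)$ with $1\leq k\leq3$. Both points are
  active at $p$, and by Lemma~\ref{lem-crit}(c) the series $\gamma_{00}$
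  contains the term $a_{0k}(-a_{10})^k$.

  If the cell dual to $p$ is a triangle, its vertices are $(1,1)$, $(1,0)$
  and $(0,k)$. It has area $\frac12$, so it contains no other lattice
  point, and only $\omega$ and $\omega'$ are active at $p$. Since
  $w_\omega$ and $w_{\omega'}$ are linearly independent,
  Lemma~\ref{lem-crit}(b) allows only one monomial in $a_\omega$ and
  $a_{\omega'}$.
\end{proof}

\begin{example}
  We take the valuations from the example in \cite[Section~4]{KMM08}:
  \begin{gather*}
    u_{11}=0,\qquad u_{00}=u_{30}=u_{01}=u_{12}=1,\\
    u_{02}=3,\qquad u_{03}=7,\qquad u_{10}=u_{20}=u_{21}=100.
  \end{gather*}
  The polygon $P$ has the vertices $(0,1)$, $(-1,-1)$, $(1,-1)$, $(1,0)$,
  and its edges have the lattice lengths $1,2,1,1$. The initial forms of
  $\gamma_{00}$, $\gamma_{30}$, $\gamma_{03}$ are $a_{00}$, $a_{30}$,
  $a_{01}a_{12}^2$. Their weights are $1,1,3$, and both sums equal $5$.

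  If we lower $u_{02}$ to $2$, then $P$ stays the same, but $(0,2)$ becomes
  active at $(1,-1)$. Now
  $\ini_u(\gamma_{03})=a_{01}a_{12}^2-a_{02}a_{12}$, and restoring $a_{11}$
  we get
  \[
    \ini_u(\Delta)
    =-a_{11}^7a_{00}a_{30}a_{12}\,(a_{01}a_{12}-a_{11}a_{02}).
  \]
  Up to sign this is the initial form given in \cite[Section~4]{KMM08}.
  The last factor can vanish on the leading coefficients of $f$, which is
  why the second part of Theorem~\ref{thm-main} needs a hypothesis on the
  subdivision.
\end{example}

\end{document}
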